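\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\sI}{\mathscr I}
\newcommand{\sS}{\mathscr S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Schatten-von Neumann properties without temperance]
{Sharp Schatten-von Neumann properties for Weyl operators with
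symbols in H{\"o}rmander classes without temperance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a slowly varying metric on phase space whose Planck function
satisfies $h_g\le 1$, let $m$ be a $g$-continuous weight, and let
$0<p\le 2$. We prove that all Weyl operators with symbols in $S(m,g)$ lie
in the Schatten class $\sI _p$ if and only if $m\in L^p$. If only
$h_g^Nm\in L^p$ for some $N$, we prove that the Weyl operator of
$a\in S(m,g)$ lies in $\sI _p$ if and only if $a\in L^p$. No temperance is
assumed. Using Besicovitch sets, we show that both statements fail for
every $p>2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The singular values of an operator describe how well it can be
approximated by operators of finite rank. The Schatten-von Neumann class
$\sI _p$, $0<p\le \infty$, consists of the operators whose singular values
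are in $\ell ^p$, so that small $p$ corresponds to fast approximation. (The
notation is explained in Section \ref{sec:prel}.)

For a pseudo-differential operator one expects the singular values to be
distributed roughly as the values of the symbol. In the
H{\"o}rmander-Weyl calculus this expectation takes two forms. Let $s_p^w$
be the set of symbols whose Weyl operators belong to $\sI _p$. For a whole
symbol class one asks whether
\begin{equation}\label{eq:class}
S(m,g)\subseteq s_p^w \quad \Longleftrightarrow \quad m\in L^p .
\end{equation}
For an individual symbol one asks whether
\begin{equation}\label{eq:indiv}
a\in s_p^w \quad \Longleftrightarrow \quad a\in L^p,
\qquad \text{when}\quad a\in S(m,g),\ \ h_g^Nm\in L^p
\end{equation}
for some $N\ge 0$. The metric $g$ is always assumed to be \emph{feasible},
that is, slowly varying with $h_g\le 1$. The symbolic calculus needs in
addition that $g$ is $\sigma$-temperate, and such metrics are called
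\emph{strongly feasible}.

For $1\le p\le \infty$, strongly feasible $g$ and temperate $m$, the
equivalence \eqref{eq:class} was proved by Toft \cite{To06}, after work of
Buzano and Nicola \cite{BuNi}. For the same $p$ and $g$, \eqref{eq:indiv}
is due to Buzano and Toft \cite{BuTo}, and one direction goes back to
\cite{Ho79,To06}. In \cite{BuTo}, temperance is not needed for the
implication $\Leftarrow$ in \eqref{eq:indiv} when $p\le 2$, nor for
$\Rightarrow$ when $p\ge 2$, but it is assumed for the other two
implications.

Exponents below one were taken up by Toft in \cite{To17}. There it is
proved that the modulation space $M^{p,p}$ is contained in $s_p^w$ for
$0<p\le 2$, and that this is sharp. For H{\"o}rmander classes the result
of \cite{To17} is the one-sided statement
\begin{equation}\label{eq:toft}
m\in L^p\quad \Longrightarrow \quad S(m,g)\subseteq s_p^w,
\qquad \text{when $g$ is feasible and $0<p\le 2$.}
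\end{equation}
Bonino, Coriasco, Petersson and Toft \cite{BCPT} refined \eqref{eq:toft}
for $p\le 1$. They also obtained a version of $\Leftarrow$ in
\eqref{eq:indiv}, with $L^p$ replaced by a Wiener-Lebesgue space. These
are again sufficient conditions. To our knowledge, the converse
implications have not been proved for $p<1$, even for strongly feasible
metrics, and it has not been decided whether \eqref{eq:toft} extends to
any finite $p>2$.

\medskip

In this paper we answer these questions. We prove that
\begin{equation}\label{eq:main}
\begin{gathered}
\text{\eqref{eq:class} holds for all feasible $g$ and $g$-continuous $m$}
\\
\Longleftrightarrow \quad
\text{\eqref{eq:indiv} holds for all feasible $g$ and $g$-continuous $m$}
\\
\Longleftrightarrow \quad 0<p\le 2 .
\end{gathered}
\end{equation}
The positive statements are Theorems \ref{thm:class} and \ref{thm:indiv},
and the counterexample is Theorem \ref{thm:counter}. Thus \eqref{eq:toft}
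becomes an equivalence, it extends to an equivalence for individual
symbols, and its range of exponents is optimal. Together with
\cite{To06,BuTo}, this also shows that for strongly feasible $g$ and
temperate $m$, both \eqref{eq:class} and \eqref{eq:indiv} hold for
\emph{all} $p\in (0,\infty ]$.

For $p>2$ we show that \eqref{eq:indiv} remains true without temperance if
$h_g^Nm\in L^q$ for some $q<2$. In particular, if $g$ is feasible and some
power of $h_g$ is integrable, then every symbol in $S(1,g)$ gives a
bounded operator on $L^2$ (Corollary \ref{cor:CV}). For a calculus under a
local form of temperance, see Dencker \cite{De}.

\medskip

Two standard tools are unavailable. For $p<1$ there is no useful duality,
and without temperance the usual composition formula and Cotlar-Stein
estimates do not apply. What remains is that symbols with disjoint supports
give operators which are orthogonal in $\sI _2$. In Section \ref{sec:est}
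we turn this into an estimate for the operator norm. For symbols $b_j$ of
size one, supported in separated symplectic balls of radii $R_j$ and of
arbitrary shapes, we show that
\begin{equation}\label{eq:key}
\op ^w\Big (\sum _jb_j\Big )=Z+F,\qquad \nm Z{\infty}\lesssim 1,\qquad
\nm F2^2\lesssim \sum _jR_j^{-M},
\end{equation}
for any prescribed $M$. The proof compares a sum of localized projections
with the projection onto the sum of their ranges.

The localization by partitions of unity follows \cite{Ho79,To06,To17}.
Recognizing an approximate projection from its trace and its
Hilbert-Schmidt norm is a classical device in spectral asymptotics (cf.
\cite{TuSh,Ho79}). The counterexample in Section \ref{sec:counter} adapts
the idea of Fefferman's ball multiplier theorem \cite{Fe}, and uses a
Venetian blind construction (cf. \cite{Fa}). Fefferman's theorem was
transferred to multipliers on Schatten classes, which is a different
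problem, by Samuelsen \cite{Sa}. For $p=\infty$ and the Kohn-Nirenberg
quantization, failure without temperance is familiar from the class
$S^0_{1,1}$ (see \cite{Ch}).

\section{Preliminaries}\label{sec:prel}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the parameters
which vary in the argument, and $A\asymp B$ if $A\lesssim B\lesssim A$. If
$B$ is an ellipsoid, then $\kappa B$ is its concentric dilate and $|B|$ is
its volume.

\subsection{Schatten-von Neumann classes}

All operators act on $L^2(\rr d)$. The singular value $\sigma _j(T)$ is
the distance in operator norm from $T$ to the operators of rank less than
$j$. We put $\nm Tp=\nm {\{ \sigma _j(T)\}}{\ell ^p}$, so that
$\nm T\infty$ is the operator norm, and $\sI _p$ is the set of $T$ with
$\nm Tp<\infty$. Let $\cN (\lambda ,T)$ be the number of $j$ with
$\sigma _j(T)>\lambda$. We shall use
\begin{equation}\label{eq:count}
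\begin{gathered}
\cN (\lambda _1+\lambda _2,T_1+T_2)\le
\cN (\lambda _1,T_1)+\cN (\lambda _2,T_2),
\\
\cN (\lambda ,T)\le \lambda ^{-p}\nm Tp^p,\qquad
\nm Tp^p=p\int _0^\infty \lambda ^{p-1}\cN (\lambda ,T)\, d\lambda
\qquad (p<\infty ),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:triangle}
\nm {T_1+T_2}r^r\le \nm {T_1}r^r+\nm {T_2}r^r,\qquad 0<r\le 1 .
\end{equation}
(See \cite{Si} and \cite[Appendix 1]{Pe}.) Since $\cN$ is non-increasing
in $\lambda$, it follows that
\begin{equation}\label{eq:dyadic}
\sum _{l\in \mathbf Z}(2^l\tau )^p\cN (2^l\tau ,T)\lesssim \nm Tp^p,
\qquad \tau >0,\ p<\infty .
\end{equation}

Our lower bounds for singular values come from the following lemma.

\begin{lemma}\label{lem:PZ}
Let $0<r<1$ and $c_0,C_0>0$. There is a constant $c\in (0,1)$ such that,
for every $V>0$, the estimates
$$
\nm T1\ge c_0V,\qquad \nm T2^2\le C_0V,\qquad \nm Tr^r\le C_0V
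$$
imply $\cN (c,T)\ge cV$.
\end{lemma}

\begin{proof}
Splitting the singular values at $c$ gives
$$
c_0V\le c^{1-r}C_0V+(\cN (c,T)C_0V)^{1/2}.
$$
It suffices to take $c$ small enough.
\end{proof}

\subsection{Pseudo-differential operators}

Let $W=\rr {2d}$, with points $X=(x,\xi )$ and the standard symplectic
form. For $t\in \mathbf R$ and $a\in \sS '(W)$ set
$$
\op _t(a)f(x)=(2\pi )^{-d}\iint a((1-t)x+ty,\xi )f(y)
e^{i\langle x-y,\xi \rangle}\, dyd\xi .
$$
Let $s_{t,p}$ be the set of $a$ with $\op _t(a)\in \sI _p$, equipped with
the quasi-norm $\nm {\op _t(a)}p$. For $t=1/2$ we write $\op ^w$ and
$s_p^w$. We have $s_{t,2}=L^2$, and
\begin{equation}\label{eq:trace}
\tr \big (\op _t(a)\op _t(b)^*\big )=(2\pi )^{-d}\int a\overline b\, dX,
\qquad
\tr \op _t(u)=(2\pi )^{-d}\int u\, dX,
\end{equation}
when $a,b\in L^2$ and $u\in \sS$.

If $\chi$ is an affine symplectic map, then $\op ^w(a\circ \chi )$ is
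obtained from $\op ^w(a)$ by a unitary conjugation which depends only on
$\chi$ (\cite[Theorem 18.5.9]{Ho}). The same is true for $\op _t$ if
$\chi$ is a translation or has the form $(Tx,(T^*)^{-1}\xi )$. By the
Calder{\'o}n-Vaillancourt theorem, $\nm {\op ^w(a)}\infty$ is bounded by a
constant times the sum of the $L^\infty$ norms of finitely many
derivatives of $a$.

Let $H=|x|^2-\Delta$. Its eigenfunctions are the Hermite functions
$h_\alpha$, with eigenvalues $2|\alpha |+d$, and
\begin{equation}\label{eq:H}
H\op ^w(u)=\op ^w(|X|^2u+\cL u),\qquad
\cL =i\big (\langle x,\partial _\xi \rangle
-\langle \xi ,\partial _x\rangle \big )-\tfrac 14\Delta _X .
\end{equation}
Since $H^{-l}\in \sI _r$ for $l>d/r$, iteration of \eqref{eq:H} gives, for
every $r>0$,
\begin{equation}\label{eq:schwartz}
\nm u{s_r^w}\lesssim \sum _{|\alpha +\beta |\le k_0}
\nm {X^\alpha \partial ^\beta u}{L^2},\qquad k_0=k_0(d,r).
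\end{equation}
The map which takes $\op _t$-symbols to Weyl symbols is continuous on
$\sS$. Hence $\sS$ is continuously embedded in every $s_{t,r}$.

\subsection{H{\"o}rmander symbol classes}

A metric $g$ assigns a positive definite quadratic form $g_X$ to each
$X\in W$. Metrics and weights are assumed to be measurable. The metric is
\emph{slowly varying} if there are $c,C>0$ such that
\begin{equation}\label{eq:slow}
g_X(Y-X)\le c\quad \Longrightarrow \quad C^{-1}g_X\le g_Y\le Cg_X .
\end{equation}
A positive function, or another metric, is \emph{$g$-continuous} if it
changes by at most a fixed factor between $X$ and $Y$ whenever
$g_X(Y-X)$ is below some fixed positive constant.

Let $|a|_l^g(X)$ be the norm of the $l$-th differential of $a$ at $X$ with
respect to $g_X$. For $g$-continuous $m$, the Fr{\'e}chet space $S(m,g)$
consists of all $a\in C^\infty (W)$ such that
$$
\nm a{m,k}^g=\sum _{l\le k}\sup _X\frac {|a|_l^g(X)}{m(X)}<\infty
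\qquad \text{for every } k .
$$

For each $X$ there are linear symplectic coordinates in which
\begin{equation}\label{eq:diag}
g_X(z,\zeta )=\sum _{i=1}^d\lambda _i(z_i^2+\zeta _i^2).
\end{equation}
We put $h_g(X)=\max \lambda _i$, and $g^0_X=\sum (z_i^2+\zeta _i^2)$ in
these coordinates. The form $g^0_X$ is the geometric mean of $g_X$ and its
symplectic dual. Thus it is well defined, and $g\le h_gg^0$. If $g$ is
slowly varying, then $h_g$ and $g^0$ are $g$-continuous (see
\cite{To06}; for $g^0$ this reflects the monotonicity of the geometric
mean).

We call $g$ \emph{feasible} if it is slowly varying and $h_g\le 1$. We
call it \emph{split} if $g_X(z,\zeta )=g_X(z,-\zeta )$ for all $X$, $z$
and $\zeta$. In the split case \eqref{eq:diag} can be achieved by a map
of the form $(Tx,(T^*)^{-1}\xi )$. Temperance is not used in the paper,
and we refer to \cite[Section 18.5]{Ho} for its definition.

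The next lemma is the usual covering lemma (cf.
\cite[Section 1.4 and Lemma 18.4.4]{Ho}).

\begin{lemma}\label{lem:cover}
Let $G$ be slowly varying and let $\kappa \ge 1$. There are constants $L$
and $n_0$ such that, for every small $\ep >0$, there is a sequence of
ellipsoids $B_j=\{ X;\, G_{X_j}(X-X_j)<\ep ^2\}$ with the following
properties:
\begin{enumerate}
\item the sets $\frac 12B_j$ cover $W$;
\item each $\kappa B_j$ meets at most $n_0$ of the sets $\kappa B_i$, and
for such $i$ we have $B_i\subseteq LB_j$ and $|B_i|\asymp |B_j|$;
\item there are non-negative $\fy _j\in C_0^\infty (B_j)$, bounded in
$S(1,G)$, such that $\sum \fy _j=1$, and $\fy _j\ge 1/n_0$ on
$\frac 12B_j$.
\end{enumerate}
\end{lemma}

One takes a maximal family for which the sets $(4C)^{-1}B_j$ are disjoint,
with $C$ from \eqref{eq:slow}. Then (1) follows from maximality, and (2),
with $L=3C\kappa$, from a comparison of volumes. For (3) one normalizes
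bump functions which equal one on $\frac 12B_j$.

We always choose $\ep$ so small that the $G$-continuous weights and
metrics under consideration vary by a bounded factor on $LB_j$. An index
set $I$ is called \emph{separated} if the sets $\kappa B_j$, $j\in I$, are
pairwise disjoint. By (2), every index set is the disjoint union of $n_0$
separated sets. We write $\vol (J)=\sum _{j\in J}|B_j|$.

\begin{rem}\label{rem:graph}
If $S(m,g)\subseteq s_{t,p}$, then bounded subsets of $S(m,g)$ are bounded
in $s_{t,p}$. Indeed, both spaces are complete metrizable topological
vector spaces which are continuously embedded in $\mathscr D'$, so the
closed graph theorem applies.
\end{rem}

\section{Estimates for symbols supported in symplectic balls}
\label{sec:est}

In this section we prove \eqref{eq:key}. A \emph{symplectic ball of radius
$R$} is a set $B=\chi (\{ |X|<R\} )$, where $\chi$ is affine symplectic.
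Then $|B|\asymp R^{2d}$, and for $b\in C_0^\infty (B)$ we put
$$
\nm b{k,B}=\max _{|\alpha |\le k}R^{|\alpha |}
\nm {\partial ^\alpha (b\circ \chi )}{L^\infty}.
$$
We begin with a single ball.

\begin{lemma}\label{lem:local}
There is a constant $\kappa =\kappa (d)>1$ with the following property.
Let $R_0>0$, $M\ge 0$ and $0<r<1$. Then there is an integer $k$ such that,
for each symplectic ball $B$ of radius $R\ge R_0$, we can find an
orthogonal projection $P$ with $\rank P\lesssim |B|$, and a function
$\psi \in C_0^\infty (\kappa B)$ with $0\le \psi \le 1$ and $\psi =1$ on
$B$, for which the following holds:
\begin{enumerate}
\item if $b\in C_0^\infty (B)$ and $\nm b{k,B}\le 1$, then
$$
\nm {\op ^w(b)}\infty \lesssim 1,\quad
\nm {\op ^w(b)}r^r\lesssim |B|,\quad
\nm {(1-P)\op ^w(b)}r^r\lesssim R^{-M};
$$
\item if $T=\op ^w(u)$ satisfies $T=PTP$, then
$$
\nm {T-\op ^w(\psi u)}1\lesssim R^{-M}\nm T\infty .
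$$
\end{enumerate}
The constants depend only on $d$, $R_0$, $M$ and $r$.
\end{lemma}

\begin{proof}
By symplectic invariance we may assume $B=\{ |X|<R\}$. Let $P$ be the
spectral projection of $H$ for the interval $[0,2R^2]$. Then
$\rank P\lesssim R^{2d}$.

(1) The first estimate is the Calder{\'o}n-Vaillancourt theorem. Let
$\Pi _\nu$ be the eigenprojection of $H$ for an eigenvalue $\nu >2R^2$,
and set $b_1=\cL \big (b/(\nu -|X|^2)\big )$. Since
$\Pi _\nu (\nu -H)=0$, it follows from \eqref{eq:H} that
$$
\Pi _\nu \op ^w(b)=\Pi _\nu \op ^w(b_1).
$$
Furthermore, $b_1\in C_0^\infty (B)$ and
$\nm {b_1}{l,B}\lesssim \nu ^{-1}\nm b{l+2,B}$ for each $l$. We repeat
this $l\le k/2$ times and apply \eqref{eq:trace}, which gives
$\nm {\Pi _\nu \op ^w(b)}2\lesssim \nu ^{-l}R^d$. Since
$\rank \Pi _\nu \lesssim \nu ^d$, \eqref{eq:triangle} yields
$$
\nm {(1-P)\op ^w(b)}r^r\lesssim \sum _{\nu >2R^2}\nu ^{d-lr}R^{dr}
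\lesssim R^{-M},
$$
if $l$ is large. The second estimate follows from the other two and the
bound for $\rank P$.

(2) Assume first that $R\ge 1$. On the span of the $h_\alpha$ with
$|\alpha |\le n$, the operators $x_i$ and $D_i$ have norm at most
$\sqrt {2(n+1)}$, and they raise $n$ by at most one. Multiplication of a
Weyl symbol by a coordinate corresponds to half an anticommutator with one
of these operators. Differentiation corresponds to a commutator, up to a
factor $\pm i$. The range of $P$ is spanned by functions $h_\alpha$ with
$|\alpha |\le R^2$. Hence \eqref{eq:trace} gives
$$
\nm {X^\alpha \partial ^\beta u}{L^2}\le
\big (8(R^2+|\alpha +\beta |)\big )^{|\alpha +\beta |/2}\nm u{L^2}
$$
for all $\alpha$ and $\beta$. Let $k_0=k_0(d,1)$ be as in
\eqref{eq:schwartz}, and let $l=\lceil R^2\rceil$. Then
$$
\nm {\, |X|^lX^\alpha \partial ^\beta u}{L^2}\le (C_dR)^{l+k_0}\nm u{L^2},
\qquad |\alpha +\beta |\le k_0,
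$$
where $C_d\ge 1$ depends only on $d$. Since
$\nm u{L^2}\lesssim R^d\nm T\infty$, we get
$$
\nm {X^\alpha \partial ^\beta u}{L^2(|X|\ge 2C_dR)}
\lesssim 2^{-R^2}R^{k_0+d}\nm T\infty ,\qquad |\alpha +\beta |\le k_0 .
$$
Take $\kappa =4C_d$ and $\psi =\psi _0(\, \cdot \, /R)$, where
$\psi _0\in C_0^\infty (\{ |X|<\kappa \} )$, $0\le \psi _0\le 1$, and
$\psi _0=1$ for $|X|\le 2C_d$. Then (2) follows from \eqref{eq:schwartz},
applied to $(1-\psi )u$. If $R_0\le R<1$, then $u$ lies in a fixed
finite-dimensional subspace of $\sS$, and (2) is immediate from
\eqref{eq:schwartz}.
\end{proof}

We now pass to many balls. No relation between their shapes is assumed.

\begin{prop}\label{prop:sep}
Let $\kappa$, $R_0$, $M$, $r$ and $k$ be as in Lemma \ref{lem:local}. Let
$B_j$, $j\in I$, be finitely many symplectic balls of radii $R_j\ge R_0$,
such that the sets $\kappa B_j$ are pairwise disjoint. Let $P_j$ be the
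associated projections. For $J\subseteq I$, let $Q_J$ be the orthogonal
projection onto the sum of the ranges of $P_j$, $j\in J$, and put
$e(J)=\sum _{j\in J}R_j^{-M}$. Then the following holds, with constants
independent of the balls and of their number:
\begin{enumerate}
\item if $b_j\in C_0^\infty (B_j)$ and $\nm {b_j}{k,B_j}\le \lambda$, then
$\op ^w(\sum _{j\in I}b_j)=Z+F$, where
$$
Z=Q_IZ,\qquad \nm Z\infty \lesssim \lambda ,\qquad
\nm F2^2\lesssim \lambda ^2e(I);
$$
\item if $I$ is the disjoint union of $I_1$ and $I_2$, then
$\nm {Q_{I_1}Q_{I_2}}2^2\lesssim e(I)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi _j$ be the cutoff function associated with $B_j$, and define
$\Psi _j(\op ^w(u))=\op ^w(\psi _ju)$. By \eqref{eq:trace}, the maps
$\Psi _j$ are contractions on $\sI _2$ with mutually orthogonal ranges.

Let $\Pi _j\le P_j$ be arbitrary orthogonal projections, and let $Q$ be
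the orthogonal projection onto the sum of their ranges. We claim that
\begin{equation}\label{eq:proj}
\Big \Vert Q-\sum _{j\in I}\Psi _j(\Pi _j)\Big \Vert _2^2\lesssim e(I).
\end{equation}
Put $n=\sum \rank \Pi _j$. Then
$$
\nm Q2^2\le n\qquad \text{and}\qquad
\Big \Vert \sum \Psi _j(\Pi _j)\Big \Vert _2^2
=\sum \nm {\Psi _j(\Pi _j)}2^2\le n .
$$
Since $Q\Pi _j=\Pi _j$, Lemma \ref{lem:local} (2) gives
$$
\operatorname{Re}\tr \big (Q\Psi _j(\Pi _j)\big )
\ge \rank \Pi _j-\nm {\Pi _j-\Psi _j(\Pi _j)}1
\ge \rank \Pi _j-CR_j^{-M}.
$$
Expanding the square, we find that the left-hand side of \eqref{eq:proj}
is at most $n+n-2(n-Ce(I))=2Ce(I)$. This proves the claim.

(1) We may assume that $\lambda =1$ and that the $b_j$ are real. Put
$A_j=\op ^w(b_j)$ and $T_j=P_jA_jP_j$. These operators are self-adjoint,
and $\nm {T_j}\infty \le C_0$ by Lemma \ref{lem:local} (1). For $s>0$, let
$\Pi _{j,s}^\pm \le P_j$ be the spectral projection of $\pm T_j$ for
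$(s,\infty )$. Let $Q_s^\pm \le Q_I$ be the projection onto the sum of the
ranges of $\Pi ^\pm _{j,s}$, $j\in I$. All these projections are piecewise
constant in $s$, and
$$
T_j=\int _0^{C_0}(\Pi ^+_{j,s}-\Pi ^-_{j,s})\, ds .
\qquad \text{We define}\qquad
Z=\int _0^{C_0}(Q^+_s-Q^-_s)\, ds .
$$
Then $Z=Q_IZ$ and $\nm Z\infty \le C_0$. By \eqref{eq:proj},
$\nm {Z-\sum \Psi _j(T_j)}2\lesssim e(I)^{1/2}$. Finally, we have
$A_j=\Psi _j(A_j)$, and therefore
$$
\Big \Vert \sum \big (A_j-\Psi _j(T_j)\big )\Big \Vert _2^2
\le \sum \nm {A_j-T_j}2^2
\le 4\sum \nm {(1-P_j)A_j}r^2\lesssim e(I).
$$
This gives (1).

(2) We apply \eqref{eq:proj} with $\Pi _j=P_j$ to each of $I_1$, $I_2$ and
$I$. This gives $\nm {Q_{I_1}+Q_{I_2}-Q_I}2^2\lesssim e(I)$. Now use the
identity $Q_{I_1}Q_{I_2}=Q_{I_1}(Q_{I_1}+Q_{I_2}-Q_I)$.
\end{proof}

\section{Schatten-von Neumann properties for H{\"o}rmander classes}
\label{sec:class}

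In this section we prove \eqref{eq:class} for $0<p\le 2$. For split
metrics the argument covers all the quantizations $\op _t$.

\begin{thm}\label{thm:class}
Let $g$ be feasible and let $m$ be $g$-continuous. Assume either that
$t=1/2$, or that $g$ is split and $t\in \mathbf R$. Then:
\begin{enumerate}
\item if $0<p\le \infty$ and $S(m,g)\subseteq s_{t,p}$, then $m\in L^p$;
\item if $0<p\le 2$ and $m\in L^p$, then $S(m,g)\subseteq s_{t,p}$.
\end{enumerate}
\end{thm}

For $t=1/2$, part (2) is Toft's result \eqref{eq:toft}. We include a proof
since it takes only a few lines.

Apply Lemma \ref{lem:cover} with $G=g$ and $\kappa =1$, and put
$m_j=m(X_j)$. Since $h_g\le 1$, we have $|B_j|\gtrsim 1$. Moreover,
$\nm m{L^p}^p\asymp \sum m_j^p|B_j|$ for $p<\infty$. The following local
estimate is close to the one used in \cite{To17}.

\begin{lemma}\label{lem:bump}
Let $g$ and $t$ be as in Theorem \ref{thm:class}, let $0<r\le 1$, and let
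$b_j\in C_0^\infty (B_j)$ form a bounded sequence in $S(1,g)$. Then
$\nm {b_j}{s_{t,r}}^r\lesssim |B_j|$.
\end{lemma}

\begin{proof}
By the invariance properties of $\op _t$, we may assume that $g_{X_j}$ has
the form \eqref{eq:diag}, with all $\lambda _i\le 1$. Then each derivative
of $b_j$ is bounded uniformly in $j$, and the semi-axes of $B_j$ are at
least $\ep$. A fixed $\mathbf Z^{2d}$-periodic partition of unity splits
$b_j$ into $O(|B_j|)$ translates of elements of a bounded subset of $\sS$.
Such a subset is bounded in $s_{t,r}$, and the result follows from
\eqref{eq:triangle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) For a finite index set $J$, let $T_J=\op _t(\sum _{j\in J}\fy _j)$. By
\eqref{eq:triangle}, \eqref{eq:trace} and Lemma \ref{lem:bump},
$$
\nm {T_J}1\ge \tr T_J\gtrsim \vol (J),\quad
\nm {T_J}2^2\lesssim \vol (J),\quad
\nm {T_J}{1/2}^{1/2}\lesssim \vol (J).
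$$
Hence Lemma \ref{lem:PZ} gives a constant $c>0$ such that
\begin{equation}\label{eq:TJ}
\cN (c,T_J)\ge c\vol (J)\qquad \text{for every finite } J.
\end{equation}
The finite sums $\sum z_j\fy _j$ with $|z_j|\le m_j$ form a bounded subset
of $S(m,g)$. By Remark \ref{rem:graph}, their $s_{t,p}$ quasi-norms are
bounded by some constant $C_p$. If $p=\infty$, then \eqref{eq:TJ} with
$J=\{ j\}$ gives $cm_j\le C_\infty$, and so $m\in L^\infty$.

Now let $p<\infty$, and let $J$ be finite. Put
$J_l=\{ j\in J;\, 2^l\le m_j<2^{l+1}\}$ and
$$
T=\sum _{l\in \mathbf Z}\epsilon _l2^lT_{J_l},
$$
where the $\epsilon _l$ are independent and uniformly distributed random
signs. Then $\nm Tp\le C_p$. Fix $l$, and let $T'$ be obtained from $T$ by
reversing $\epsilon _l$. Since $T-T'=\pm 2^{l+1}T_{J_l}$, \eqref{eq:count}
and \eqref{eq:TJ} give
$$
\cN (c2^l,T)+\cN (c2^l,T')\ge \cN (c,T_{J_l})\ge c\vol (J_l).
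$$
The operators $T$ and $T'$ have the same distribution. Therefore
$\mathbb E\, \cN (c2^l,T)\ge \frac c2\vol (J_l)$, and \eqref{eq:dyadic}
yields
$$
\sum _{j\in J}m_j^p|B_j|\lesssim \sum _l2^{lp}\vol (J_l)
\lesssim \mathbb E\nm Tp^p\le C_p^p .
$$
Since $J$ is arbitrary, $m\in L^p$.

(2) The case $p=2$ follows from \eqref{eq:trace}. Let $p<2$,
$0<r<\min (1,p)$ and $a\in S(m,g)$. We split $a=\sum \fy _ja$ according to
whether $m_j>\lambda$ or $m_j\le \lambda$. Using Lemma \ref{lem:bump} for
the first part and \eqref{eq:trace} for the second, we get
$$
\cN (2\lambda ,\op _t(a))\lesssim
\lambda ^{-r}\sum _{m_j>\lambda}m_j^r|B_j|
+\lambda ^{-2}\sum _{m_j\le \lambda}m_j^2|B_j| .
$$
Integration against $\lambda ^{p-1}d\lambda$ gives
$\nm {\op _t(a)}p^p\lesssim \sum m_j^p|B_j|<\infty$.
\end{proof}

\section{Schatten-von Neumann properties for individual symbols}
\label{sec:indiv}

We now prove \eqref{eq:indiv}. Here the symbol is given, so we can no
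longer choose signs as in the previous section.

\begin{thm}\label{thm:indiv}
Let $g$ be feasible, let $m$ be $g$-continuous, and let $N\ge 0$.
\begin{enumerate}
\item Let $0<p\le 2$ and $h_g^Nm\in L^p$. If $a\in S(m,g)$, then
$a\in s_p^w$ if and only if $a\in L^p$. Moreover, there are $k$ and $C$,
independent of $a$, such that
\begin{align}
\nm a{s_p^w}&\le C\big (\nm a{L^p}+\nm a{m,k}^g\nm {h_g^Nm}{L^p}\big ),
\label{eq:upper}
\\
\nm a{L^p}&\le C\big (\nm a{s_p^w}+\nm a{m,k}^g\nm {h_g^Nm}{L^p}\big ).
\label{eq:lower}
\end{align}
\item Let $2<p\le \infty$, and let $h_g^Nm\in L^q$ for some $q\in (0,2)$.
If $a\in S(m,g)$, then $a\in s_p^w$ if and only if $a\in L^p$. Moreover,
\eqref{eq:upper} holds with $\nm {h_g^Nm}{L^q}$ in place of
$\nm {h_g^Nm}{L^p}$.
\end{enumerate}
\end{thm}

The choice $m=1$ and $p=\infty$ gives a Calder{\'o}n-Vaillancourt theorem
without temperance.

\begin{cor}\label{cor:CV}
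Let $g$ be feasible, and assume that $h_g^N\in L^1$ for some $N$. Then
$\op ^w(a)$ is bounded on $L^2(\rr d)$ for every $a\in S(1,g)$.
\end{cor}

The proof of Theorem \ref{thm:indiv} is preceded by a decomposition of the
symbol and three lemmas. The case $p=2$ follows from \eqref{eq:trace}. In
the other cases we have $h_g^Nm\in L^q$ with $0<q<2$ and $q\le p$, where
$q=p$ in (1). We fix
$$
r=\tfrac 12\min (1,q),\qquad \gamma \in (q,2),\qquad M=8N .
$$

Let $G=h_g^{1/2}g^0$. Then $g\le h_g^{1/2}G\le G$, and $G$ is
$g$-continuous. Hence $G$ is slowly varying, and $m$ and $h_g$ are
$G$-continuous. We apply Lemma \ref{lem:cover} to $G$, with $\kappa$ from
Lemma \ref{lem:local}, and put $h_j=h_g(X_j)$ and $m_j=m(X_j)$. Then $B_j$
is a symplectic ball of radius $R_j=\ep h_j^{-1/4}\ge \ep$, so that
$|B_j|\gtrsim 1$. Let $k\ge 4N$ be a positive integer for which Lemma
\ref{lem:local} holds with $R_0=\ep$.

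Let $a\in S(m,g)$, $a\neq 0$, and put
\begin{gather*}
D=\nm a{m,k}^g\nm {h_g^Nm}{L^q},\qquad \delta _j=\nm a{m,k}^gh_j^Nm_j,
\\
w_j=\delta _j+\Big (\frac 1{|\frac 12B_j|}\int _{\frac 12B_j}|a|^2\, dX
\Big )^{1/2}.
\end{gather*}
Then $\sum \delta _j^q|B_j|\asymp D^q$, and in particular
$\delta _j\lesssim D$. For an index set $J$ we write
$A_J=\op ^w(\sum _{j\in J}\fy _ja)$, and we write $A=\op ^w(a)$. From now
on, implicit constants are independent of $a$, of the index sets, and of
the parameters $\lambda$, $\tau$ and $K$ below.

\begin{lemma}\label{lem:w}
We have $\sup _{B_j}|a|+\nm {\fy _ja}{k,B_j}\lesssim w_j$, and
$w_i\asymp w_j$ when $\kappa B_i$ meets $\kappa B_j$. Furthermore,
$\sup w_j\lesssim \nm a{L^\infty}+D$, and
\begin{equation}\label{eq:wLp}
\nm a{L^s}^s\lesssim \sum _jw_j^s|B_j|\lesssim \nm a{L^s}^s+D^s,
\qquad q\le s<\infty .
\end{equation}
\end{lemma}

\begin{proof}
On $LB_j$ we have $|a|_k^G\le h_g^{k/4}|a|_k^g\lesssim \delta _j$. Use
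affine coordinates in which $B_j$ is the unit ball. By Taylor's formula,
$a$ is the sum of a polynomial of degree less than $k$ and a function
whose $C^k(LB_j)$ norm is $O(\delta _j)$. All quasi-norms on the space of
such polynomials are equivalent. Hence, for each $s>0$,
$$
\nm a{C^k(LB_j)}\lesssim
\Big (\frac 1{|\frac 12B_j|}\int _{\frac 12B_j}|a|^s\, dX\Big )^{1/s}
+\delta _j
$$
in these coordinates. For $s=2$ this gives the first two assertions and
the first inequality in \eqref{eq:wLp}. The bound for $\sup w_j$ is clear.
For general $s$ it gives
$w_j^s|B_j|\lesssim \int _{B_j}|a|^s\, dX+\delta _j^s|B_j|$. Summing over
$j$, and using $\delta _j\lesssim D$, completes the proof.
\end{proof}

The main term and the error term will be described by
$$
\mu (\lambda )=\sum _{w_j>\lambda}|B_j|
\qquad \text{and}\qquad
E(\lambda )=\sum _jR_j^{-M}
\min \big ((w_j/\lambda )^r,(w_j/\lambda )^\gamma \big ).
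$$
We have $w_j\lesssim \nm a{m,k}^gm_j$ and
$R_j^{-M}\asymp h_j^{2N}\le h_j^{qN}$. Therefore
$\sum R_j^{-M}w_j^q\lesssim \sum \delta _j^q\lesssim D^q$. Since
$r<q<\gamma$, it follows that
\begin{equation}\label{eq:E}
E(\lambda )\lesssim (D/\lambda )^q,\quad
\int _0^\infty \lambda ^{q-1}E(\lambda )\, d\lambda \lesssim D^q,\quad
\sum _{l\in \mathbf Z}(2^l\tau )^qE(2^l\tau )\lesssim D^q .
\end{equation}
We also note that, for $0<\eta \le 1$,
\begin{equation}\label{eq:E2}
E(\eta \lambda )\le \eta ^{-2}E(\lambda ),\qquad
\sum _{w_j>\eta \lambda}R_j^{-M}\le \eta ^{-2}E(\lambda ).
\end{equation}

\begin{lemma}\label{lem:lowhigh}
There is a constant $C_1\ge 1$ such that the following holds for every
$\lambda >0$:
\begin{enumerate}
\item if $w_j\le \lambda$ for all $j\in J$, then
$\cN (C_1\lambda ,A_J)\lesssim E(\lambda )$;
\item if $J$ is finite and $w_j>\lambda$ for all $j\in J$, then
$\cN (s\lambda ,A_J)\lesssim \vol (J)+s^{-r}E(\lambda )$ for all $s>0$.
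\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:count}, it suffices to write $A_J=Z+F$ with
$\nm Z\infty \lesssim \lambda$ and
$\nm F2^2\lesssim \lambda ^2E(\lambda )$. We may assume that $J$ is
separated. Suppose first that $J$ is finite, and apply Proposition
\ref{prop:sep} (1) to each of the sets
$$
J_l=\{ j\in J;\, 2^{-l-1}\lambda <w_j\le 2^{-l}\lambda \} ,\qquad l\ge 0 .
$$
Summation gives $\nm Z\infty \lesssim \lambda$. Since $\gamma <2$, the
Cauchy-Schwarz inequality gives
$$
\nm F2\lesssim \lambda \sum _l2^{-l}e(J_l)^{1/2}
\lesssim \lambda \Big (\sum _l2^{-l\gamma}e(J_l)\Big )^{1/2}
\lesssim \lambda E(\lambda )^{1/2}.
$$
If $J$ is infinite, we exhaust it by finite sets. The corresponding
symbols converge boundedly and pointwise, hence in $\sS '$. Along a
subsequence, the operators $Z$ converge in the weak operator topology and
the operators $F$ converge weakly in $\sI _2$. The limits satisfy the same
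bounds.

(2) The operator $\sum _{j\in J}P_jA_{\{ j\}}$ has rank $O(\vol (J))$. By
Lemma \ref{lem:local} (1) and \eqref{eq:triangle},
$$
\Big \Vert \sum _{j\in J}(1-P_j)A_{\{ j\}}\Big \Vert _r^r
\lesssim \sum _{j\in J}R_j^{-M}w_j^r\le \lambda ^rE(\lambda ).
$$
The assertion now follows from \eqref{eq:count}.
\end{proof}

The next lemma is the lower bound. It is essential that the coefficient of
$\mu (K\lambda )$ is independent of $K$.

\begin{lemma}\label{lem:lower}
Assume that $a\in L^2$, and let
$$
J(\lambda )=\{ j;\, \lambda <w_j\le 2\lambda ,\ w_j\ge 2\delta _j\} .
$$
There is a constant $s>0$ such that
$$
\vol (J(\lambda ))\lesssim
\cN (s\lambda ,A)+\mu (K\lambda )+K^2E(\lambda ),
\qquad \lambda >0,\ K\ge 2 .
$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\lambda =1$. By \eqref{eq:wLp}, only
finitely many $w_j$ exceed any given positive number. Choose a separated
set $I\subseteq J(1)$ such that $V=\vol (I)\ge \vol (J(1))/n_0$, and put
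$Q=Q_I$. Let $I'$ be the set of all $j$ such that $\kappa B_j$ meets
$\kappa B_i$ for some $i\in I$. Then $\vol (I')\lesssim V$, and
$w_j\lesssim 1$ for $j\in I'$. Lemma \ref{lem:local} (1),
\eqref{eq:triangle} and \eqref{eq:trace} give
\begin{equation}\label{eq:AI}
\nm {A_{I'}}2^2\lesssim V,\qquad \nm {A_{I'}}r^r\lesssim V .
\end{equation}

\emph{Step 1: the operator $QA_{I'}$ has many large singular values.} For
$i\in I$, the symbol of $A_{I'}$ equals $a$ on $B_i$, and the mean of
$|a|^2$ over $\frac 12B_i$ is at least $1/4$. Hence
$$
\tr (A_{I'}A_I^*)=(2\pi )^{-d}\sum _{i\in I}\int \fy _i|a|^2\, dX
\gtrsim V .
$$
Write $A_I=Z+F$ as in Proposition \ref{prop:sep} (1). Since $Z=QZ$, we
have $\tr (A_{I'}Z^*)=\tr (QA_{I'}Z^*)$. Together with \eqref{eq:E2} and
\eqref{eq:AI}, this gives
$$
V\lesssim \nm {QA_{I'}}1+(VE(1))^{1/2}.
$$
Thus either $V\lesssim E(1)$, in which case we are done, or
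$\nm {QA_{I'}}1\gtrsim V$. In the latter case, \eqref{eq:AI} and Lemma
\ref{lem:PZ} give a constant $s\in (0,1)$, independent of $K$, such that
\begin{equation}\label{eq:step1}
V\lesssim \cN (4s,QA_{I'}).
\end{equation}

\emph{Step 2: the remaining pieces.} Put $\eta =s/C_1$, and divide the
indices outside $I'$ into the three sets $J_-$, $J_0$ and $J_+$ on which
$$
w_j\le \eta ,\qquad \eta <w_j\le K\qquad \text{and}\qquad w_j>K,
$$
respectively. Since $A_{I'}=A-A_{J_-}-A_{J_0}-A_{J_+}$, we have
\begin{equation}\label{eq:step2}
\cN (4s,QA_{I'})\le
\cN (s,A)+\cN (s,A_{J_-})+\cN (s,QA_{J_0})+\cN (s,A_{J_+}).
\end{equation}
Lemma \ref{lem:lowhigh} and \eqref{eq:E2} give
$$
\cN (s,A_{J_-})\lesssim E(\eta )\lesssim E(1),\qquad
\cN (s,A_{J_+})\lesssim \mu (K)+E(1).
$$
The finite set $J_0$ is the disjoint union of $n_0$ separated sets. If
$J'$ is one of them, then $I\cup J'$ is separated, by the definition of
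$I'$. Using both parts of Proposition \ref{prop:sep}, and then
\eqref{eq:E2}, we obtain
$$
\nm {QA_{J'}}2\lesssim K\nm {Q_IQ_{J'}}2+Ke(J')^{1/2}
\lesssim Ke(I\cup J')^{1/2}\lesssim KE(1)^{1/2}.
$$
Hence $\cN (s,QA_{J_0})\lesssim K^2E(1)$. The lemma follows from
\eqref{eq:step1} and \eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indiv}]
We first prove the upper bounds in (1) and (2). Let $a\in L^p$. By Lemma
\ref{lem:w}, the sequence $w_j$ and the symbol $a$ are bounded. Splitting
the indices at $w_j=\lambda$ and using Lemma \ref{lem:lowhigh}, we get
\begin{equation}\label{eq:Nupper}
\cN ((C_1+1)\lambda ,A)\le C\mu (\lambda )+CE(\lambda ).
\end{equation}
By \eqref{eq:E}, there is a constant $C_2$ such that $CE(\lambda )\le 1/2$
for $\lambda \ge C_2D$. Since $\cN$ takes integer values, the right-hand
side of \eqref{eq:Nupper} can be replaced by $2C\mu (\lambda )$ for such
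$\lambda$.

If $p=\infty$, we take $\lambda =\max (C_2D,\sup w_j)$. Then
$\mu (\lambda )=0$, and so $\nm A\infty \lesssim \nm a{L^\infty}+D$. If
$p<\infty$, then \eqref{eq:count}, \eqref{eq:wLp} and \eqref{eq:E} give
$$
\nm Ap^p\lesssim \sum _jw_j^p|B_j|
+\int _0^{C_2D}\lambda ^{p-1}E(\lambda )\, d\lambda
\lesssim \nm a{L^p}^p+D^p .
$$

Next we prove \eqref{eq:lower}. Let $p=q<2$ and $a\in s_p^w$. Then
$a\in s_2^w=L^2$, so that
$$
S(\tau )=\sum _{w_j>\tau}w_j^p|B_j|
$$
is a finite sum for every $\tau >0$. Put $\lambda _l=2^l\tau$. An index
with $w_j>\tau$ either satisfies $w_j<2\delta _j$, or belongs to
$J(\lambda _l)$ for some $l\ge 0$. Hence Lemma \ref{lem:lower} gives
$$
S(\tau )\lesssim D^p+\sum _{l\ge 0}\lambda _l^p
\big (\cN (s\lambda _l,A)+\mu (K\lambda _l)+K^2E(\lambda _l)\big ).
$$
Here
$$
\sum _{l\ge 0}\lambda _l^p\mu (K\lambda _l)
=\sum _j|B_j|\sum _{l\ge 0,\ K\lambda _l<w_j}\lambda _l^p
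\lesssim K^{-p}S(\tau ).
$$
By \eqref{eq:dyadic} and \eqref{eq:E}, we conclude that
$$
S(\tau )\le C\big (\nm Ap^p+K^2D^p+K^{-p}S(\tau )\big ),
$$
with $C$ independent of $K$ and $\tau$. We fix $K$ such that
$CK^{-p}\le 1/2$. Since $S(\tau )$ is finite, the last term can be
absorbed. Letting $\tau \to 0$ and using \eqref{eq:wLp}, we obtain
\eqref{eq:lower}.

It remains to show that $a\in s_p^w$ implies $a\in L^p$ in (2). Since
$\delta _j\lesssim D$, the function $h_g^Nm$ is bounded, and so it belongs
to $L^p$. The implication is therefore contained in
\cite[Proposition 2.3]{BuTo}. That result states that
$S(m,g)\cap s_p^w\subseteq L^p$ when $2\le p\le \infty$, $g$ is feasible,
$m$ is $g$-continuous, and $h_g^Nm\in L^p$ for some $N\ge 0$.
\end{proof}

\section{Sharpness of the range of exponents}\label{sec:counter}

In this section we show that \eqref{eq:toft}, and hence \eqref{eq:class}
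and \eqref{eq:indiv}, fail for every $p>2$.

\begin{thm}\label{thm:counter}
For every $d\ge 1$ there is a feasible metric $g$ on $\rr {2d}$ with the
following property. For each $p\in (2,\infty ]$ there are a $g$-continuous
weight $m\in L^p$ and a symbol $a\in S(m,g)$ such that
$\op ^w(a)\notin \sI _p$.
\end{thm}

We work with $d=1$ until the end of the proof. The first step is a
Besicovitch set in which the slopes of the lines depend in a uniformly
Lipschitz way on their intercepts. This uniformity is what makes the
metric slowly varying.

\begin{lemma}\label{lem:besic}
Let $n\ge 1$ be an integer. There are a $1$-Lipschitz function
$f:\mathbf R\to [0,\frac 12]$ and a finite union $\Omega \subseteq [0,1]$
of closed intervals, with $|\Omega |=\frac 12$, such that the compact set
$$
\Gamma =\{ (x,y-xf(y));\, 1\le x\le 2,\ y\in \Omega \}
$$
has area at most $3/n$.
\end{lemma}

\begin{proof}
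Put $s_l=(n+l)/(2n)$ for $0\le l\le n$, and $\Omega _0=[0,1]$. Suppose
that $\Omega _l$ consists of $(2n)^l$ disjoint closed intervals of equal
length. Divide each of them into $2n$ equal parts, and keep in each part
the left subinterval of relative length $s_l/s_{l+1}$. This defines
$\Omega _{l+1}$, and we have $s_l|\Omega _l|=\frac 12$ for all $l$. Let
$$
f_l(y)=s_l\, |\Omega _l\cap (-\infty ,y]|,\qquad f=f_n,\qquad
\Omega =\Omega _n .
$$
Then $f$ is $1$-Lipschitz, $0\le f\le \frac 12$ and $|\Omega |=\frac 12$.

On each of the $(2n)^{l+1}$ parts of $\Omega _l$, both $f_l$ and $f_{l+1}$
increase by $\frac 12(2n)^{-l-1}$, and both are locally constant outside
$\Omega _l$. Thus $|f_{l+1}-f_l|\le \frac 12(2n)^{-l-1}$, and consequently
$|f-f_l|\le (2n)^{-l-1}$.

Given $x\in [1,2]$, choose $l$ such that $|1-xs_l|\le 1/n$. On each
interval of $\Omega _l$, the function $y-xf_l(y)$ has slope $1-xs_l$.
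Hence $y-xf(y)$ maps such an interval into an interval of length at most
$$
n^{-1}(2n)^{-l}+4(2n)^{-l-1}=3n^{-1}(2n)^{-l}.
$$
Since $\Omega \subseteq \Omega _l$, every vertical section of $\Gamma$ has
measure at most $3/n$.
\end{proof}

Fix a real-valued $\phi \in C_0^\infty ((-\frac 14,\frac 14))$,
$\phi \neq 0$, and put $a_0(x,\xi )=\phi (x)\phi (\xi )$. Let $n$, $f$ and
$\Omega$ be as in Lemma \ref{lem:besic}, and let $\rho \ge 4$. For the
integers $j$ with $y_j=j/\rho ^2\in \Omega$, we define the affine
symplectic maps
$$
\chi _j(x,\xi )=\big (x/\rho ,\ \rho (\xi +f(y_j)x)-j\big ).
$$
On the support of $a_0\circ \chi _j$ we have
\begin{equation}\label{eq:tube}
|x|\le \rho /4,\qquad |\xi -(\rho y_j-xf(y_j))|\le 1/(4\rho ).
\end{equation}
For $|x|\le \rho /4$, different lines $\xi =\rho y_j-xf(y_j)$ have
vertical distance at least $3/(4\rho )$. Hence the supports are pairwise
disjoint.

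\begin{lemma}\label{lem:large}
There is a constant $c>0$ with the following property. For every $n$ and
every sufficiently large $\rho$, there are signs $\epsilon _j$ such that
$a=\sum _j\epsilon _j\, a_0\circ \chi _j$ satisfies
$$
\nm a{s_p^w}\ge c\, n^{1/2-1/p}\rho ^{2/p},\qquad 2<p\le \infty .
$$
\end{lemma}

\begin{proof}
The self-adjoint operator $\op ^w(a_0)$ has the Schwartz kernel
$$
(2\pi )^{-1/2}\phi ((x+y)/2)\widehat \phi (y-x),
$$
which is a rapidly decreasing smooth function. Since $\widehat \phi$ is
entire, the kernel does not vanish identically on $[1,2]\times \mathbf R$.
We can therefore fix a unit vector $v_0\in \sS$ such that
$v=\op ^w(a_0)v_0\in \sS$ satisfies $c_0=\int _1^2|v|^2\, dx>0$.

Choose $b\in C_0^\infty (\rr 2)$ with $0\le b\le 1$, $b=1$ on $\Gamma$ and
$\nm b{L^2}^2\le 4/n$. Put $S=\op ^w(b(\, \cdot \, /\rho ))$. By
\eqref{eq:trace} and the Calder{\'o}n-Vaillancourt theorem,
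\begin{equation}\label{eq:S}
\nm S2^2\le \rho ^2/n,\qquad \nm S\infty \le C,
\end{equation}
with an absolute constant $C$, provided $\rho$ is large. Indeed, the
derivatives of positive order of the symbol tend to zero as
$\rho \to \infty$.

Let $S_j$ be the Weyl operator with symbol
$$
b(\chi _j^{-1}(x,\xi )/\rho )=b\big (x,\ y_j-xf(y_j)+\xi /\rho ^2\big ).
$$
The number $(S_jv,v)$ is the integral of this symbol against the Wigner
function of $v$. The latter is a Schwartz function, normalized so that its
integral in $\xi$ equals $|v(x)|^2$. Hence, for large $\rho$ and uniformly
in $j$,
$$
(S_jv,v)=\int b(x,y_j-xf(y_j))|v(x)|^2\, dx
+O(\rho ^{-2}\nm {\nabla b}{L^\infty})\ge c_0/2 .
$$
By symplectic invariance and self-adjointness,
$$
\nm {\op ^w(a_0\circ \chi _j)S}2=\nm {S_j\op ^w(a_0)}2
\ge \nm {S_jv}{L^2}\ge \frac {c_0}{2\nm v{L^2}}.
$$
For large $\rho$ there are at least $\rho ^2/4$ indices $j$. Averaging
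over all choices of signs, we find one for which
$$
\nm {\op ^w(a)S}2^2\ge \sum _j\nm {\op ^w(a_0\circ \chi _j)S}2^2
\gtrsim \rho ^2 .
$$
Let $1/s=1/2-1/p$. Then $s\ge 2$, and \eqref{eq:S} gives
$\nm Ss\lesssim (\rho ^2/n)^{1/s}$. The lemma follows from H{\"o}lder's
inequality $\nm {\op ^w(a)S}2\le \nm a{s_p^w}\nm Ss$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{The metric.} Given $n$, $f$ and $\rho$ as above, let
$$
\cR =(-\rho /2,\rho /2)\times (-2\rho ,2\rho ).
$$
For each $(x,\xi )\in \cR$ there is a unique $y$ with
$\xi =\rho y-xf(y)$, since the right-hand side increases in $y$ with slope
at least $\rho /2$. Put $\vartheta (x,\xi )=f(y)$. Then
$0\le \vartheta \le \frac 12$, and $\vartheta$ is $(2/\rho )$-Lipschitz in
$\xi$. Moreover, within $\cR$ it is constant on the line through $X$ with
direction $(1,-\vartheta (X))$.

For $l\ge 1$ we make this construction with $n=n_l=2^{l^2}$, and with
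$\rho =\rho _l$ so large that Lemma \ref{lem:large} applies. We translate
the rectangle, together with $\vartheta$ and the symbol from Lemma
\ref{lem:large}, and denote the translated rectangle and symbol by $\cR _l$
and $a^{(l)}$. The translations are chosen successively so that
\begin{equation}\label{eq:far}
\dist (\cR _l,\cR _i)\ge l+\rho _l\qquad \text{whenever } i\neq l .
\end{equation}
Outside the rectangles we put $\vartheta =0$. Define
$$
\ell (X)=1+\dist \Big (X,\rr 2\setminus \bigcup _l\cR _l\Big ),\qquad
g_X(z,\zeta )=\frac {z^2}{\ell (X)^2}
+\ell (X)^2(\zeta +\vartheta (X)z)^2 .
$$
Since $(z/\ell ,\ell (\zeta +\vartheta z))$ are symplectic coordinates, we
have $h_g=1$.

To verify slow variation, let $Z=(z,\zeta )$ satisfy $g_X(Z)\le 1/16$, and
write $\ell =\ell (X)$ and $\vartheta =\vartheta (X)$. Then
$|z|\le \ell /4$ and $|\zeta +\vartheta z|\le 1/(4\ell )$. This gives
$|Z|\le \ell /2$, and hence $\ell /2\le \ell (X+Z)\le 3\ell /2$. It
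therefore suffices to prove that
\begin{equation}\label{eq:theta}
\ell ^2|\vartheta (X+Z)-\vartheta (X)|\le 2 .
\end{equation}
This is clear if $\ell \le 2$. If $\ell >2$, then $\ell /2<\ell -1$, so
the points $X$, $X+Z$ and $X'=X+(z,-\vartheta z)$ lie in the same
rectangle $\cR _l$. We have $\vartheta (X')=\vartheta (X)$, and $X+Z$
differs from $X'$ only by $\zeta +\vartheta z$ in the second coordinate.
Consequently,
$$
\ell ^2|\vartheta (X+Z)-\vartheta (X)|
\le \ell ^2\cdot \frac 2{\rho _l}\cdot \frac 1{4\ell}\le 1,
$$
since $\ell \le 1+\rho _l/2$. This proves \eqref{eq:theta}, and so $g$ is
feasible.

\emph{The weight.} Let $p\in (2,\infty ]$, and put
$$
\tau _l=2^{-l}\rho _l^{-2/p},\qquad
m(X)=\sup _l\tau _le^{-\dist (X,\cR _l)} .
$$
Since $e^{-l-\rho _l}\le \tau _l\le 1$, it follows from \eqref{eq:far}
that $m=\tau _l$ on $\cR _l$. Furthermore, $\log m$ is $1$-Lipschitz. We
saw above that if $g_X(Z)\le 1/16$, then either $|Z|\le 1$, or $X$ and
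$X+Z$ lie in the same rectangle. Thus $m$ is $g$-continuous. It is
bounded, and for $p<\infty$ we have
$\nm m{L^p}^p\lesssim \sum \tau _l^p\rho _l^2<\infty$.

\emph{The symbols.} Consider $\cR _l$ before the translation, with
$\rho =\rho _l$. On the set \eqref{eq:tube} we have
$\rho /4\le \ell \le \rho$ and $|\vartheta -f(y_j)|\le 1/(2\rho ^2)$.
Hence, on this set,
$$
g_X(z,\zeta )\asymp \rho ^{-2}z^2+\rho ^2(\zeta +f(y_j)z)^2
=|d\chi _j(z,\zeta )|^2,
$$
with absolute constants. Since the supports of the functions
$a_0\circ \chi _j$ are disjoint, the sequence $a^{(l)}$ is bounded in
$S(1,g)$. As $a^{(l)}$ is supported in $\cR _l$, the sequence
$\tau _la^{(l)}$ is bounded in $S(m,g)$. On the other hand, Lemma
\ref{lem:large} gives
$$
\nm {\tau _la^{(l)}}{s_p^w}\ge c\, 2^{-l}\, 2^{l^2(1/2-1/p)}\to \infty
\qquad \text{as } l\to \infty .
$$
By Remark \ref{rem:graph}, there is a symbol $a\in S(m,g)$ which does not
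belong to $s_p^w$. This proves the theorem for $d=1$.

For $d>1$, we add the Euclidean metric in the remaining variables
$X'\in \rr {2d-2}$. We use the weight $m\otimes e^{-|X'|}$ and the symbol
$a\otimes a'$, where $0\neq a'\in C_0^\infty (\rr {2d-2})$. The Weyl
operator of this symbol is $\op ^w(a)\otimes \op ^w(a')$, which does not
belong to $\sI _p$.
\end{proof}

Since $a\in S(m,g)\subseteq L^p$, Theorem \ref{thm:counter} disproves
\eqref{eq:indiv} as well as \eqref{eq:class}. Together with Theorems
\ref{thm:class} and \ref{thm:indiv}, this proves \eqref{eq:main}.

\begin{rem}
The metric above is not continuous, but this is inessential. With $X_j$
and $\fy _j$ as in Lemma \ref{lem:cover}, a small constant multiple of
$\sum \fy _jg_{X_j}$ is a smooth feasible metric which defines the same
symbol classes.
\end{rem}

\begin{rem}
Taking $p=q$ in Theorem \ref{thm:counter}, we see that the conclusion of
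Theorem \ref{thm:indiv} (2) cannot hold for all $p\ge q$ when $q>2$. We
have not decided the borderline case $q=2<p$ of that supplementary result.
It plays no role in \eqref{eq:main}.
\end{rem}

\end{document}
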